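\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}_L}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}[1]{\,\mathrm{d}#1}
\newcommand{\en}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}

\title{Corrector estimates for random periodic elliptic systems\\ from Caccioppoli's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bella and Otto bounded all moments of the gradient of the corrector for a stationary, coercive elliptic system on a torus, uniformly in the size of the torus. They assumed either H\"older continuous coefficients and a Logarithmic Sobolev inequality, or measurable coefficients and a Spectral Gap inequality with oscillations. We give short proofs of both theorems, with constants that grow polynomially in the order of the moment. We use no Green function, eigenfunction expansion, Meyers estimate or large-scale regularity. Apart from one use of Schauder theory to pass to point values, the elliptic input is Caccioppoli's inequality.
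\end{abstract}

\section{Introduction}

Consider the elliptic system $-\nabla\cdot A\nabla u=f$ with a random coefficient field $A$. If the law of $A$ is stationary and ergodic, then on large scales $A$ may be replaced by a constant tensor $A_{hom}$; this goes back to Kozlov \cite{K} and to Papanicolaou and Varadhan \cite{PV}. In practice $A_{hom}$ is approximated on a torus of side length $L$, by solving $-\nabla\cdot A(\nabla\phi+e)=0$ for the {\it corrector} $\phi$ and averaging the flux $A(\nabla\phi+e)$. The variance of this average is of order $L^{-d}$ once the fourth moment of the local $L^2$-norm of $\nabla\phi$ is bounded uniformly in $L$. The energy estimate controls only the second moment.

Naddaf and Spencer \cite{NS} proposed to quantify ergodicity by a {\it Spectral Gap inequality} (SG). Gloria and Otto combined it with De Giorgi--Nash--Moser theory to treat scalar equations, on the lattice \cite{GO1} and in the continuum \cite{GO2}. That theory is not available for systems, for which Bella and Otto \cite{BO} proved two theorems by two separate arguments. The first assumes a {\it Logarithmic Sobolev inequality} (LSI) and, like the discrete result \cite{BMN}, rests on estimates for the mixed second derivatives of the Green function. The second assumes (SG). It combines hole filling, a duality argument for superpositions of perturbed correctors, and a compactness argument based on Neumann eigenfunctions.

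Later proofs of such bounds use large-scale regularity \cite{GNO} or perturbative regularity. The most economical one we know is due to Josien and Otto \cite{JO}; see \cite{DG,CGQ,GQ} for extensions. It has two elliptic ingredients: an {\it annealed Meyers estimate}, which comes from Calder\'on--Zygmund theory, and a lemma that bounds the energy of a solution by local averages of its gradient. These papers work in the whole space and prove considerably more than moment bounds.

Here both theorems of \cite{BO} are derived from one sensitivity estimate, Lemma \ref{lm:sens}. It holds for all test fields at once, and in particular for test fields that depend on $A$. Under (LSI) this allows us to apply the functional inequality directly to the $L^2$-norm of $\nabla\phi+e$ on a large ball, whose derivative is given by a single adjoint solution. Neither the Green function nor either of the two ingredients of \cite{JO} is then needed. Under (SG) with oscillations we apply the same estimate to the average of $\nabla\phi+e$ over the ball. One more application of Caccioppoli's inequality, with an exponential weight, leads back from the average to the norm and replaces the compactness and covering arguments.

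Several ideas are borrowed. Hole filling is due to Widman \cite{W}. Its use both to gain a small factor and to discount distant perturbations, followed by absorption at a large radius, is the scheme of the second proof in \cite{BO}; see also \cite{FN}. Our proof of Theorem \ref{thm2} keeps that scheme and shortens its steps. Adjoint solutions are a standard device in sensitivity estimates \cite{GNO,JO}. Inequality \eqref{weakstrong} is a variant of the lemma of \cite{JO} mentioned above, which is related to \cite[Lemma 4]{BGO}, and exponential weights are used throughout \cite{GO3}. The $L^p$-version of (LSI) is due to Aida and Stroock \cite{AS}. The $L^p$-version of (SG) and the passage from moment bounds to the variance of $A_{hom}$ follow \cite{GO2,BO}. We prove all these statements below. Besides textbook inequalities, we quote only the interior Schauder estimate.

Section \ref{sec:set} contains the setting and the two theorems, and Section \ref{sec:ing} the lemmas common to both. These lemmas and Theorem \ref{thm1} are proved in Section \ref{sec:pf1}, Theorem \ref{thm2} in Section \ref{sec:pf2}, and the $L^p$-versions of (LSI) and (SG) in Section \ref{sec:Lp}.

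\smallskip
{\bf Notation.} Let $d\ge2$, $n\ge1$, $Y=\R^n$ and $\T=\R^d/L\Z^d$. Distances $|x|$ and balls $B_r(z)$ are those of the torus, and $B_r=B_r(0)$. We write $\|f\|_U$ for the norm in $L^2(U)$, and $\|f\|=\|f\|_{\T}$. Integrals without a domain are taken over $\T$. The expectation is $\en{\cdot}$, and
\[
\en{\zeta}_p:=\en{|\zeta|^p}^{1/p},\qquad \Var\zeta:=\en{(\zeta-\en{\zeta})^2},\qquad \Ent\zeta:=\en{\zeta\log\zeta}-\en{\zeta}\log\en{\zeta}.
\]
The symbol $\lesssim$ means $\le$ up to a factor that depends only on $d$, $n$ and the ellipticity constant $\lambda$. In particular this factor never depends on $L$, $R$, $p$ or $\rho$.

\section{Setting and the main results}\label{sec:set}

The setting is that of \cite{BO}.

\begin{definition*}[\sc Coefficient fields]
Fix $0<\lambda<1$. The set $\Omega$ consists of the measurable fields $A:\T\to\mathcal L(Y^d,Y^d)$ with $|A(x)y|\le|y|$ for all $x\in\T$, $y\in Y^d$, and
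\begin{equation}\label{coer}
\int\nabla\varphi\cdot A\nabla\varphi\ge\lambda\|\nabla\varphi\|^2\qquad\text{for all }\varphi\in W^{1,2}(\T;Y).
\end{equation}
\end{definition*}

Neither symmetry nor pointwise positivity is required. Note that $\Omega$ is invariant under transposition $A\mapsto A^t$.

\begin{definition*}[\sc Corrector and homogenized coefficient]
For $A\in\Omega$ and $e\in Y^d$ with $|e|\le1$, the corrector $\phi\in W^{1,2}(\T;Y)$ is the function of mean zero such that
\[
\xi:=\nabla\phi+e\qquad\text{satisfies}\qquad\nabla\cdot A\xi=0 .
\]
We set $A_{hom}e:=L^{-d}\int A\xi$.
\end{definition*}

\begin{definition*}[\sc Stationary ensemble]
A probability measure on $\Omega$ is stationary if it is invariant under $A\mapsto A(\cdot+z)$ for every $z\in\R^d$.
\end{definition*}

As usual, $A$ and $\xi$ are understood to be measurable random fields. By uniqueness, shifting $A$ shifts $\xi$, so the law of $\xi$ is invariant under shifts as well.

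The derivative $\frac{\partial\zeta}{\partial A}\in L^1(\T;\mathcal L(Y^d,Y^d))$ of a random variable $\zeta$ is characterized by
\[
\zeta(A+\delta B)=\zeta(A)+\delta\int\frac{\partial\zeta}{\partial A}:B+o(\delta)\qquad(\delta\downarrow0)
\]
for all smooth $B$ such that $A+\delta B\in\Omega$ for small $\delta>0$. We abbreviate
\[
|\partial\zeta|^2:=\int\Big(\int_{B_1(y)}\Big|\frac{\partial\zeta}{\partial A}\Big|\Big)^2\ud y .
\]

\begin{theorem}\label{thm1}
Let $\alpha\in(0,1]$ and $H,\rho>0$. Let $\en{\cdot}$ be stationary, and suppose that almost surely $|A(x)-A(y)|\le H|x-y|^\alpha$ for $x,y\in B_1$. Suppose also that
\begin{equation}\label{LSI}
\Ent(\zeta^2)\le\frac1{2\rho}\en{|\partial\zeta|^2}
\end{equation}
for every $\zeta\in L^2(\Omega)$ for which the right-hand side is defined. Then there are $C=C(d,n,\lambda,\alpha,H)$ and $\kappa=\kappa(d,\lambda)$ such that for $2\le p<\infty$
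\begin{equation}\label{mom1}
\en{|\nabla\phi(0)+e|^p}^{1/p}\le C\min\Big\{\Big(1+\frac p\rho\Big)^{\kappa},\ \exp\Big(C\,\frac{p-2}{\rho}\Big)\Big\}.
\end{equation}
Moreover, for all $e_0,e\in Y^d$ of length at most one,
\begin{equation}\label{var}
\Var(e_0\cdot A_{hom}e)\le C(d,n,\lambda,\rho)\,L^{-d}.
\end{equation}
\end{theorem}

For the second theorem $L$ is an integer. We denote by $\osc_z\zeta(A)$ the supremum minus the infimum of $\zeta$ over all $\bar A\in\Omega$ that coincide with $A$ outside $B_{\sqrt d}(z)$. The space $C_b(\Omega)$ consists of the bounded functions that are continuous in the $L^\infty$-topology.

\begin{theorem}\label{thm2}
There is $q=q(d,\lambda)\in(1,2)$ for which the following holds. Let $L\in\mathbb N$ and $\rho>0$, let $\en{\cdot}$ be stationary, and suppose that
\begin{equation}\label{SG}
\Var\zeta\le\frac1\rho\en{\Big(\sum_{z\in\Z^d/L\Z^d}(\osc_z\zeta)^q\Big)^{2/q}}\qquad\text{for all }\zeta\in C_b(\Omega).
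\end{equation}
Then for $1\le p<\infty$, with $\kappa=\kappa(d,\lambda)$,
\begin{equation}\label{mom2}
\en{\Big(\int_{B_{\sqrt d}}|\nabla\phi+e|^2\Big)^{p/2}}^{1/p}\le C(d,n,\lambda)\Big(p^2+\frac{p^2}{\rho}\Big)^{\kappa}.
\end{equation}
If \eqref{SG} holds with $q=2$, then \eqref{var} holds as well.
\end{theorem}

\begin{remark}
These statements contain Theorems 1 and 2 of \cite{BO}, where the bound in \eqref{mom1} is the exponential one and the dependence on $p$ in \eqref{mom2} is not specified. Polynomial growth in $p$ amounts to stretched exponential integrability, which is known in related settings \cite{GNO,FN}.
\end{remark}

Both proofs compare the $p$-th moment $M_p$ of the norm of $\xi$ at unit scale with that of its norm on a large ball $B_R$. For some $\beta=\beta(d,\lambda)>0$:
\begin{itemize}
\item hole filling gives $M_p\lesssim R^{d/2}+R^{-\beta}\en{\|\xi\|_{B_R}}_p$;
\item the functional inequality gives $\en{\|\xi\|_{B_R}}_p\lesssim R^{d/2}+K R^{\beta/2}M_p$ for large $p$, with $K=K(p,\rho)$.
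\end{itemize}
For large $R$ the term with $M_p$ can be absorbed.

\section{The main ingredients in the proofs}\label{sec:ing}

Let $g\in L^2(\T;Y^d)$, and let $v\in W^{1,2}(\T;Y)$ solve
\begin{equation}\label{eqv}
\nabla\cdot(A\nabla v+g)=0 .
\end{equation}
Testing with $v$ gives the energy estimate $\|\nabla v\|\le\lambda^{-1}\|g\|$. For $v=\phi$ and $g=Ae$, this estimate and an average over all shifts of $B_R$ yield
\begin{equation}\label{L2}
\|\xi\|\lesssim L^{d/2},\qquad\en{\|\xi\|_{B_R}^2}=|B_R|L^{-d}\en{\|\xi\|^2}\lesssim R^d .
\end{equation}

Let $\bar\xi$ belong to a second field $\bar A\in\Omega$. The difference $\bar\xi-\xi$ is a periodic gradient, and $\nabla\cdot(\bar A(\bar\xi-\xi)+(\bar A-A)\xi)=0$. Hence
\begin{equation}\label{stab}
\|\bar\xi-\xi\|\le\lambda^{-1}\|(\bar A-A)\xi\| .
\end{equation}
By the {\it adjoint solution} for $g$ we mean the solution $v$ of \eqref{eqv} with $A^t$ in place of $A$. Since $A\xi$ and $\bar A\bar\xi$ are divergence-free, it satisfies
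\begin{equation}\label{adj}
\int g\cdot(\bar\xi-\xi)=-\int\nabla v\cdot A(\bar\xi-\xi)=\int\nabla v\cdot(\bar A-A)\bar\xi .
\end{equation}

\begin{lemma}[Caccioppoli's inequality]\label{lm:cac}
If $v$ solves \eqref{eqv} and $\eta:\T\to\R$ is Lipschitz, then
\[
\|\eta\nabla v\|\le C(\lambda)\big(\|\eta g\|+\|v\otimes\nabla\eta\|\big).
\]
\end{lemma}

Assume now that $L\ge1$. Let $Z$ be the cubic lattice in $\T$ through the origin with mesh $L/\lceil L\rceil\in(\frac12,1]$; for integer $L$ this is $\Z^d/L\Z^d$. Put
\[
r_0:=2\sqrt d,\qquad U_z:=B_{r_0}(z),\qquad X_z:=\|\xi\|_{U_z},\qquad M_p:=\en{X_0}_p .
\]
The balls $U_z$, $z\in Z$, have overlap at most $C(d)$. By stationarity and \eqref{L2}, $\en{X_z}_p=M_p<\infty$ for every $z$.

\begin{lemma}[Hole filling]\label{lm:hole}
There is $\beta=\beta(d,\lambda)\in(0,1)$ such that for all $A\in\Omega$ and $r_0\le R\le L/2$
\begin{equation}\label{in}
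X_0\lesssim R^{-\beta}\|\xi\|_{B_R}+R^{d/2},
\end{equation}
and, if $v$ solves \eqref{eqv} with $g$ vanishing outside $B_R$,
\begin{equation}\label{out}
\|w\nabla v\|\lesssim\|g\|,\qquad\text{where }w(x):=(1+|x|/R)^\beta .
\end{equation}
\end{lemma}

This exponent fixes the others:
\[
s:=\frac{2d}\beta>4,\qquad\frac1q:=\frac12+\frac1s,\qquad\kappa:=\frac d{2\beta}.
\]
In particular $1<q<2$. The next lemma is the central one. Its point is that $\Gamma_R$ does not depend on $g$.

\begin{lemma}[Sensitivity]\label{lm:sens}
For $r_0\le R\le L/2$ there is a random variable $\Gamma_R$ with
\begin{equation}\label{Gamma}
\en{\Gamma_R}_p\lesssim R^{\beta/2}M_p\qquad\text{for }p\ge s
\end{equation}
such that, for every $A\in\Omega$ and every $g$ vanishing outside $B_R$, the adjoint solution $v$ satisfies
\begin{equation}\label{sens}
\Big(\sum_{z\in Z}\|\nabla v\|_{U_z}^qX_z^q\Big)^{1/q}\lesssim\|g\|\,\Gamma_R .
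\end{equation}
\end{lemma}

\begin{lemma}[Absorption]\label{lm:abs}
Let $p\ge1$ and $K\ge0$, and suppose that
\begin{equation}\label{goal}
\en{\|\xi\|_{B_R}}_p\lesssim R^{d/2}+KR^{\beta/2}M_p\qquad\text{whenever }r_0\le R\le L/2 .
\end{equation}
Then $M_p\lesssim(1+K^2)^\kappa$.
\end{lemma}

The two functional inequalities enter through the following $L^p$-versions.

\begin{lemma}\label{lm:Lp}
Let $2\le p<\infty$.

{\rm(i)} Assume \eqref{LSI}. If $\zeta\ge1$ is bounded and has a derivative with $|\partial\zeta|$ bounded, then
\[
\en{\zeta}_p^2\le\en{\zeta}_2^2+\frac{p-2}{4\rho}\en{|\partial\zeta|}_p^2 .
\]

{\rm(ii)} Assume \eqref{SG}. If $\zeta\in C_b(\Omega)$ and the random variable $D$ satisfies $D\ge(\sum_z(\osc_z\zeta)^q)^{1/q}$, then
\[
\en{\zeta}_p\le2\en{\zeta}_2+p\,(1+\rho^{-1/2})\en{D}_p .
\]
\end{lemma}

\section{Proofs of the lemmas and of Theorem \ref{thm1}}\label{sec:pf1}

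\begin{proof}[Proof of Lemma \ref{lm:cac}]
Put $a:=\eta\nabla v$ and $b:=v\otimes\nabla\eta$, so that $\nabla(\eta v)=a+b$. Testing \eqref{eqv} with $\eta^2v$ gives $\int(a+2b)\cdot(Aa+\eta g)=0$. By \eqref{coer} for $\eta v$,
\begin{align*}
\lambda\|a+b\|^2\le\int(a+b)\cdot A(a+b)&=\int\big(a\cdot Ab-b\cdot Aa+b\cdot Ab-(a+2b)\cdot\eta g\big)\\
&\le(\|a\|+2\|b\|)(2\|b\|+\|\eta g\|).
\end{align*}
Since $\|a\|^2\le2\|a+b\|^2+2\|b\|^2$, Young's inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:hole}]
Let $v$ solve \eqref{eqv} and let $0<t\le L/4$. Let $\eta$ be a cut-off function for $B_t$ in $B_{2t}$ with $|\nabla\eta|\le1/t$. Subtract from $v$ its mean over the annulus $B_{2t}\setminus B_t$, which is connected because $d\ge2$. Lemma \ref{lm:cac} for $\eta$ and for $1-\eta$, together with Poincar\'e's inequality on the annulus, gives $C_0=C_0(d,\lambda)\ge1$ with
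\[
\|\nabla v\|_{B_t}^2\le C_0\big(\|\nabla v\|^2_{B_{2t}\setminus B_t}+\|g\|^2_{B_{2t}}\big),\qquad
\|\nabla v\|_{B_{2t}^c}^2\le C_0\big(\|\nabla v\|^2_{B_{2t}\setminus B_t}+\|g\|^2_{B_t^c}\big).
\]
Add $C_0$ times the left-hand side to each inequality and define $\beta\in(0,\frac14]$ by $2^{-4\beta}=C_0/(C_0+1)$. Then
\begin{equation}\label{fill}
\|\nabla v\|_{B_t}^2\le2^{-4\beta}\big(\|\nabla v\|^2_{B_{2t}}+\|g\|^2_{B_{2t}}\big),\qquad
\|\nabla v\|_{B_{2t}^c}^2\le2^{-4\beta}\big(\|\nabla v\|^2_{B_t^c}+\|g\|^2_{B_t^c}\big).
\end{equation}

Iterate the first inequality for $v=\phi$ and $g=Ae$, starting at $t=r_0$ and continuing while $2t\le R$. This gives $\|\nabla\phi\|_{B_{r_0}}^2\lesssim R^{-4\beta}\|\nabla\phi\|_{B_R}^2+R^d$, which implies \eqref{in}.

If $g$ vanishes outside $B_R$, iterate the second inequality starting at $t=R$. With the energy estimate we get
\[
\|\nabla v\|^2_{B^c_{2^kR}}\lesssim2^{-4\beta k}\|g\|^2
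\]
for all $k\ge0$ with $2^kR\le L/2$. This extends to all $k\ge0$, because $B_{2^kR}^c$ is empty after at most $C(d)$ further doublings. Since $w^2\lesssim2^{2\beta k}$ on $B_{2^{k+1}R}$, summing over $B_R$ and the dyadic annuli yields \eqref{out}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:sens}]
Define $\Gamma_R:=(\sum_{z\in Z}w(z)^{-s}X_z^s)^{1/s}$. Since $R\ge r_0$, we have $w(z)\le2w$ on $U_z$. H\"older's inequality, the bounded overlap of the $U_z$, and \eqref{out} for $A^t$ give
\[
\Big(\sum_z\|\nabla v\|_{U_z}^qX_z^q\Big)^{1/q}\le\Big(\sum_zw(z)^2\|\nabla v\|_{U_z}^2\Big)^{1/2}\Gamma_R\lesssim\|w\nabla v\|\,\Gamma_R\lesssim\|g\|\,\Gamma_R .
\]
For $p\ge s$, the triangle inequality in $L^{p/s}(\Omega)$ gives
\[
\en{\Gamma_R}_p^s\le M_p^s\sum_z(1+|z|/R)^{-2d}\lesssim R^dM_p^s .
\]
This is \eqref{Gamma}, since $d/s=\beta/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:abs}]
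By \eqref{in} and \eqref{goal} there is $C_1=C_1(d,n,\lambda)$ such that
\[
M_p\le C_1\big(R^{d/2}+KR^{-\beta/2}M_p\big)\qquad\text{for all }R\ge r_0;
\]
for $R>L/2$ this follows instead from $X_0\le\|\xi\|\lesssim L^{d/2}$. Take $R=r_0+(2C_1K)^{2/\beta}$. As $M_p$ is finite, we obtain $M_p\le2C_1R^{d/2}\lesssim(1+K^2)^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We assume $L\ge1$ until Step 4.

\step{1} The local energy. Every $y\in\T$ lies in a lattice cell of volume at most one, whose center $z\in Z$ satisfies $B_1(y)\subset U_z$. By the Cauchy--Schwarz inequality, therefore,
\begin{equation}\label{carre}
\frac{\partial\zeta}{\partial A}=f\otimes\xi\qquad\text{implies}\qquad|\partial\zeta|^2\le\sum_{z\in Z}\|f\|_{U_z}^2X_z^2 .
\end{equation}
Fix $p\ge s$ and $r_0\le R\le L/2$, and set
\[
\zeta:=\big(1+\|\xi\|_{B_R}^2\big)^{1/2},\qquad g:=\zeta^{-1}\mathbf 1_{B_R}\xi .
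\]
Then $\|g\|\le1$. Let $v$ be the adjoint solution for $g$. For $\bar A=A+\delta B$ we have $\|\bar\xi-\xi\|=O(\delta)$ by \eqref{stab}, and so by \eqref{adj}
\[
\zeta(\bar A)-\zeta(A)=\int g\cdot(\bar\xi-\xi)+O(\delta^2)=\delta\int\nabla v\cdot B\xi+O(\delta^2).
\]
Thus $\frac{\partial\zeta}{\partial A}=\nabla v\otimes\xi$. From \eqref{carre}, \eqref{sens} and $q<2$ we get $|\partial\zeta|\lesssim\Gamma_R$. Now Lemma \ref{lm:Lp}(i), \eqref{L2} and \eqref{Gamma} give \eqref{goal} with $K=(p/\rho)^{1/2}$. By Lemma \ref{lm:abs},
\begin{equation}\label{Mp}
M_p\lesssim(1+p/\rho)^\kappa .
\end{equation}
Since $M_p\le M_s$ for $p\le s$, this holds for all $p\ge2$.

For $p\ge s$ we have $p\le2(p-2)$, so \eqref{Mp} implies $M_p\lesssim\exp(C(p-2)/\rho)$ with $C=C(d,\lambda)$. For $2\le p\le s$ the same bound follows from $M_2\lesssim1$, $M_s\lesssim\exp(\kappa s/\rho)$ and H\"older's inequality in the form $M_p^p\le M_2^{2(1-\theta)}M_s^{s\theta}$, where $\theta=\frac{p-2}{s-2}$.

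\step{2} Point values. We use the interior Schauder estimate \cite[Theorem 5.19]{GM}: if $\nabla\cdot A\nabla u=0$ in the unit ball of $\R^d$, where $|A|\le1$, $[A]_{C^{0,\alpha}}\le H$, and $A$ satisfies the Legendre--Hadamard condition with constant $\lambda$, then $\nabla u$ is continuous and
\begin{equation}\label{schauder}
|\nabla u(0)|^2\le C(d,n,\lambda,\alpha,H)\int_{\{x\in\R^d:\,|x|<1\}}|\nabla u|^2 .
\end{equation}
The Legendre--Hadamard condition follows from \eqref{coer} by testing with $\chi(x)\cos(Nk\cdot x)y$, where $\chi$ has small support and $N\to\infty$. We apply \eqref{schauder} to $u(x)=\phi(x)+e\cdot x$, viewed as a function on $\R^d$. This gives $|\xi(0)|\le CX_0$, and \eqref{mom1} follows from Step 1.

\step{3} The homogenized coefficient. Let $\zeta:=e_0\cdot A_{hom}e$. Let $\xi'$, $X_z'$ and $M'_p$ be defined like $\xi$, $X_z$ and $M_p$, with $(A^t,e_0)$ in place of $(A,e)$. The fields $\xi'-e_0$ and $\bar\xi-\xi$ are periodic gradients. Hence $L^d\zeta(\bar A)=\int\xi'\cdot\bar A\bar\xi$ and $L^d\zeta(A)=\int\xi'\cdot A\xi=\int\xi'\cdot A\bar\xi$, so that
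\begin{equation}\label{hom}
\zeta(\bar A)-\zeta(A)=L^{-d}\int\xi'\cdot(\bar A-A)\bar\xi .
\end{equation}
With \eqref{stab} this shows $\frac{\partial\zeta}{\partial A}=L^{-d}\xi'\otimes\xi$. Applying \eqref{LSI} to $1+\ep\zeta$ and letting $\ep\to0$ gives $\Var\zeta\le\frac1{4\rho}\en{|\partial\zeta|^2}$. By \eqref{carre} and $\#Z\le(2L)^d$,
\begin{equation}\label{varend}
\Var\zeta\lesssim\rho^{-1}L^{-2d}\sum_{z\in Z}\en{(X_z'X_z)^2}\lesssim\rho^{-1}L^{-d}(M_4'M_4)^2 .
\end{equation}
The hypotheses are invariant under transposition, so \eqref{Mp} bounds $M_4'$ as well as $M_4$. This proves \eqref{var}.

\step{4} Small tori. If $L<1$, the Euclidean unit ball covers each point of $\T$ at most $C(d)L^{-d}$ times. Hence \eqref{schauder} and \eqref{L2} give $|\xi(0)|\le C$. Also $|A_{hom}e|\lesssim1\le L^{-d/2}$. Both claims follow.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec:pf2}

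Oscillations involve finite perturbations of $A$, for which \eqref{adj} is exact only if the test field is deterministic. We therefore work with an average of $\xi$ instead of its norm.

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $p\ge s$ and $r_0\le R\le L/2$. Write $f_R(x)$ for the mean of $f$ over $B_R(x)$.

\step{1} From the norm to the average. We claim that
\begin{equation}\label{weakstrong}
\en{\|\xi\|_{B_R}}_p\lesssim R^{d/2}\en{\xi_R(0)}_p .
\end{equation}
The periodic function $\psi:=\phi-\phi_R$ has gradient $\xi-\xi_R$, so it solves \eqref{eqv} with $g=A\xi_R$. Lemma \ref{lm:cac} with $\eta(x):=\exp(-\ep|x|/R)$, $0<\ep\le1$, gives
\[
\|\eta\xi\|\lesssim\|\eta\xi_R\|+\frac\ep R\|\eta\psi\| .
\]
Since $h$ has mean zero over $\{|h|<R\}$,
\[
\psi(x)=-\frac1{|B_R|}\int_{|h|<R}\int_0^1\xi(x+th)\,h\ud t\ud h ,
\]
and in this integral $\eta(x)\le3\eta(x+th)$. Minkowski's inequality yields $\|\eta\psi\|\le3R\|\eta\xi\|$. Fixing $\ep=\ep(\lambda)$ small, we conclude that
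\[
\|\xi\|_{B_R}\le3\|\eta\xi\|\lesssim\|\eta\xi_R\| .
\]
Finally, by Minkowski's inequality in $L^{p/2}(\Omega)$ and stationarity, $\en{\|\eta\xi_R\|}_p\le\|\eta\|\en{\xi_R(0)}_p$. As $\|\eta\|\lesssim R^{d/2}$, this proves \eqref{weakstrong}.

\step{2} Moments of the average. If $\bar A=A$ outside $B_{\sqrt d}(z)\subset U_z$, then \eqref{stab} gives $\|\bar\xi\|_{U_z}\lesssim X_z$. Hence, for any $f\in L^2(\T;Y^d)$,
\begin{equation}\label{local}
\Big|\int f\cdot(\bar A-A)\bar\xi\,\Big|\lesssim\|f\|_{U_z}X_z .
\end{equation}
Each of the $nd$ components of $R^{d/2}\xi_R(0)$ has the form $\zeta=\int g\cdot\xi$, where $g$ is deterministic, vanishes outside $B_R$, and satisfies $\|g\|\lesssim1$. By \eqref{L2} and \eqref{stab}, $\zeta\in C_b(\Omega)$ and $\en{\zeta}_2\lesssim R^{d/2}$. By \eqref{adj} and \eqref{local}, $\osc_z\zeta\lesssim\|\nabla v\|_{U_z}X_z$, where $v$ is the adjoint solution for $g$. In view of \eqref{sens}, Lemma \ref{lm:Lp}(ii) applies with $D$ a constant multiple of $\Gamma_R$. With \eqref{Gamma} it gives
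\[
R^{d/2}\en{\xi_R(0)}_p\lesssim R^{d/2}+p\,(1+\rho^{-1/2})R^{\beta/2}M_p .
\]
Together with \eqref{weakstrong}, this is \eqref{goal} with $K=p(1+\rho^{-1/2})$. Lemma \ref{lm:abs} yields
\[
M_p\lesssim(p^2+p^2/\rho)^\kappa
\]
for $p\ge s$, and then for all $p\ge1$ by Jensen's inequality. This implies \eqref{mom2}.

\step{3} The homogenized coefficient. Suppose that \eqref{SG} holds with exponent $2$. Then it also holds with our exponent $q<2$, for the given ensemble and for its transpose. So Step 2 bounds $M_4$ and $M_4'$. By \eqref{hom} and \eqref{local}, $\zeta=e_0\cdot A_{hom}e$ belongs to $C_b(\Omega)$ and satisfies $\osc_z\zeta\lesssim L^{-d}X_z'X_z$. Thus \eqref{varend} holds again, and \eqref{var} follows.
\end{proof}

\section{Proof of the $L^p$-versions of (LSI) and (SG)}\label{sec:Lp}

\begin{proof}[Proof of Lemma \ref{lm:Lp}]
(i) This is the computation of \cite{AS}. For $2\le t\le p$ we apply \eqref{LSI} to $\zeta^{t/2}$ and then use H\"older's inequality:
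\[
\frac{\mathrm d}{\mathrm dt}\en{\zeta}_t^2=\frac2{t^2}\en{\zeta}_t^{2-t}\Ent(\zeta^t)\le\frac1{4\rho}\en{\zeta}_t^{2-t}\en{\zeta^{t-2}|\partial\zeta|^2}\le\frac1{4\rho}\en{|\partial\zeta|}_p^2 .
\]
It remains to integrate in $t$.

(ii) Put $N:=\en{\zeta}_p$. We may assume $N>p\en{D}_p$, since otherwise there is nothing to prove. Then $\en{|\zeta|+D}_p^{p-2}\le(1+\frac1p)^{p-2}N^{p-2}\le4N^{p-2}$. Since $\osc_z\zeta\le D$, the mean value theorem gives
\[
\osc_z|\zeta|^{p/2}\le\tfrac p2\,(|\zeta|+D)^{p/2-1}\osc_z\zeta .
\]
We apply \eqref{SG} to $|\zeta|^{p/2}$, and then the Cauchy--Schwarz and H\"older inequalities:
\[
N^p\le\en{|\zeta|^{p/2}}^2+\frac{p^2}{4\rho}\en{(|\zeta|+D)^{p-2}D^2}\le N^{p-2}\Big(\en{\zeta}_2^2+\frac{p^2}{\rho}\en{D}_p^2\Big).
\]
Dividing by $N^{p-2}$ gives the claim.
\end{proof}

\end{document}
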